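\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\Cc}{\mathbf C}
\newcommand{\Aa}{\mathbf A}
\newcommand{\oB}{\overline B}
\newcommand{\Mod}{\mathrm{DGMod}}
\newcommand{\Alg}{\mathrm{ACDGAlg}}
\newcommand{\Hopf}{\mathrm{CDGHopf}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\hoc}{hocolim}

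\begin{document}

\title{Sharp formality bounds for diagrams of Eilenberg-MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative rings $\kk$, heights $n$ and ranks $d\ge2$ for which all diagrams of spaces $K(\Z^r,n)$, $r\le d$, are formal over $\kk$. We do this for complexes, for commutative algebras and for Hopf algebras. In particular, over a field of characteristic $p$, formality as complexes or algebras holds in every height if $d<p$ and fails in every height if $d\ge p$. Over such a field we also classify the full subcategories of finitely generated abelian groups on which formality holds. Over $\Q$ we prove Hopf formality in height one.
\end{abstract}

\maketitle

\section{Introduction}

A diagram of spaces $D$ is \emph{formal} over a commutative ring $\kk$ if the complexes $C_*(D(c);\kk)$ can be joined to their homology by quasi-isomorphisms which are natural in $c$. The notion depends on the structure that these quasi-isomorphisms must respect. The chains of an Eilenberg-MacLane space $K(G,n)$ (an \emph{EML space of height $n$}) form a commutative differential graded Hopf algebra. For diagrams of such spaces one may therefore ask for formality as complexes, as algebras, or as Hopf algebras.

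Solomadin and Touz\'e \cite[Theorem~1]{ST} proved that over a $\Q$-algebra every diagram of EML spaces of height $n$ is formal, as algebras for $n=1$ and as Hopf algebras for $n\ge2$. For $n\le2$ and lattices of rank at most $d$, they showed that it is enough to invert $d!$ \cite[Theorem~3.2]{ST}. In the other direction, they proved that $K(-,n)$ is not formal on the category of lattices of arbitrary rank unless $\kk$ is a $\Q$-algebra \cite[Theorem~3]{ST}. This leaves three questions. Is the bound $d!$ optimal? Does bounded rank help in heights $n\ge3$, where the integral homology has torsion at every prime? Does Hopf formality hold in height one? Our main result answers all three.

\begin{theoremM}\label{thmm:lattices}
Let $\kk$ be a commutative ring, let $n\ge1$ and let $2\le d\le\infty$. Consider the diagrams of EML spaces of height $n$ whose groups $\pi_n$ are free abelian of finite rank at most $d$. The following are equivalent.
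\begin{enumerate}
\item[(a)] All these diagrams are formal over $\kk$ as complexes.
\item[(b)] All these diagrams are formal over $\kk$ as augmented commutative differential graded algebras.
\item[(c)] Every prime $p\le d$ is invertible in $\kk$ and, if $n\ge3$, then
\begin{equation}\tag{R}\label{eq:R}
p\kk=p^2\kk\quad\text{for every prime }p.
\end{equation}
\end{enumerate}
Moreover, all these diagrams are formal as Hopf algebras if and only if either $\kk$ is a $\Q$-algebra, or $n=2$ and every prime $p\le d$ is invertible in $\kk$.
\end{theoremM}

Condition \eqref{eq:R} holds for all algebras over a field and for products of such algebras. It fails for $\Z[1/d!]$, $\Z_{(p)}$ and $\Z/p^2$. The positive part of theorem~\ref{thmm:lattices} is proved for a larger class of groups in theorem~\ref{thm:formal}. That class contains all abelian groups when $\kk$ is a $\Q$-algebra.

Over a field we can allow torsion as well, and the answer does not depend on the height.

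\begin{theoremM}\label{thmm:fields}
Let $\kk$ be a field of characteristic $p>0$, let $n\ge1$, and let $\Aa$ be a full subcategory of the category of finitely generated abelian groups. The diagram $K(-,n)$ on $\Aa$ is formal as complexes if and only if it is formal as augmented commutative differential graded algebras, if and only if one of the following holds:
\begin{enumerate}
\item[(i)] every group in $\Aa$ has no $p$-torsion and has rank less than $p$;
\item[(ii)] every group in $\Aa$ is finite, of order not divisible by $p^2$.
\end{enumerate}
\end{theoremM}

In section~\ref{sec:app} we apply these results to the spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=H_s(\Cc;H_t(D;\kk))\Rightarrow H_{s+t}(\hoc D;\kk)
\end{equation}
of a diagram $D$ of shape $\Cc$. Its rational collapse for EML spaces is \cite[Theorem~2]{ST}.

\begin{theoremM}\label{thmm:collapse}
If $\kk$ is a field of characteristic $p$, then \eqref{eq:ss} collapses at the second page for every diagram of EML spaces of any fixed height whose homotopy groups are lattices of rank less than $p$. If $\kk$ is any commutative ring, then \eqref{eq:ss} collapses at the second page for all diagrams of tori of dimension at most $d$ if and only if $d!$ is invertible in $\kk$.
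\end{theoremM}

As in \cite{ST}, we model chains by iterated bar constructions, and we reuse the antisymmetrization map of that paper in height one. The main new step is proposition~\ref{prop:key}: in rank less than $p$, the bar construction of a divided power algebra is naturally formal as an algebra. The difficulty is to realize Cartan's transpotence classes naturally at the chain level. We obtain them from an integral Bockstein, which we make multiplicative by taking invariants of $\Sigma_{p-1}$.

The negative results of section~\ref{sec:non} are detected on very small diagrams. The diagonal $G\to G^p$ with its cyclic symmetry forces $p$ to be invertible, and a single automorphism of $\Z^2$ forces \eqref{eq:R}. Two cases are not classified here: the case $d=1$, $n\ge3$ (see remark~\ref{rk:rankone}), and groups with torsion over rings which are not fields.

We close with a comparison to other work. The homology algebras which occur were computed by Cartan \cite{Ca}; see \cite{Tou} for a functorial treatment of iterated bar constructions. Zakharov \cite{Za} identifies the homology of EML spaces functorially with derived symmetric powers. These results do not provide natural zig-zags of complexes. Dividing by factorials in dimension less than $p$, together with a lift modulo $p^2$, is the method of Deligne and Illusie \cite{DI}, and our construction is inspired by it. Petrov \cite{Pe} relates the obstruction in degree $p$ to Steenrod operations, for algebras with exterior cohomology such as the cochains of a torus. Failures of collapse for groups acting on tori were studied by Charlap and Vasquez \cite{CV} and by Totaro \cite{Tot}. Podkorytov \cite{Po} showed that the equivariant diagonal chain map determines the Steenrod operations, which is the phenomenon behind proposition~\ref{prop:diag}. Functorial non-splitting results akin to the one in proposition~\ref{prop:unip} appear in \cite{Mi}, and proposition~\ref{prop:coalg} reflects the Massey powers of Kraines \cite{Kr}.

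\section{Definitions and basic facts on formality}

\subsection{Formality}
Throughout, $\kk$ is a commutative ring and chain complexes are non-negatively graded. As in \cite{ST}, we write $\Mod_\kk$, $\Alg_\kk$ and $\Hopf_\kk$ for the categories of complexes, of augmented commutative differential graded algebras, and of commutative differential graded Hopf algebras. We require Hopf algebras to be degreewise flat, since otherwise tensor powers do not preserve quasi-isomorphisms. This convention is needed only in proposition~\ref{prop:coalg}, and it is automatic over a field.

A functor to one of these categories is \emph{formal} if a zig-zag of natural quasi-isomorphisms joins it to a functor with zero differential. The latter is then naturally isomorphic to the homology. A diagram of spaces is formal if its diagram of normalized chains is.

Let $K(G,n)$ be the simplicial abelian group attached by the Dold-Kan correspondence to $G$ placed in degree $n$. A diagram $D$ of pointed EML spaces of height $n$ is joined to $c\mapsto K(\pi_nD(c),n)$ by natural weak equivalences \cite[Proposition~2.4]{ST}, and we always use this model. Moreover, $C_*(K(G,n);\kk)$ is joined by natural quasi-isomorphisms of Hopf algebras to the iterated bar construction $\oB^n\kk[G]$ of the group algebra \cite[Proposition~2.8]{ST}. All our questions thus concern the functor $G\mapsto\oB^n\kk[G]$.

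\subsection{Bar constructions}
We write $V[m]$ for a module $V$ placed in degree $m$. The letters $S$, $\Lambda$, $\Gamma$ denote symmetric, exterior and divided power algebras. If $A$ is in $\Alg_\kk$, with augmentation ideal $\overline A$, then $\oB A$ is spanned by the words $[x_1|\cdots|x_j]$ with $x_i\in\overline A$. It carries the shuffle product and the deconcatenation coproduct. We use the signs of \cite{GM,ST}, which are the usual ones when $A$ is concentrated in even degrees. For degreewise flat algebras and flat modules we have the following facts; see \cite[Appendix~A]{GM} and \cite[Lemma~3.6]{ST}.
\begin{enumerate}
\item[(B1)] The functor $\oB$ takes quasi-isomorphisms of algebras to quasi-isomorphisms of Hopf algebras. It commutes with filtered colimits and with extension of scalars.
\item[(B2)] The product $\oB A\otimes\oB A'\to\oB(A\otimes A')$ is a quasi-isomorphism of algebras.
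\item[(B3)] There are natural quasi-isomorphisms of Hopf algebras $\Lambda(V[m+1])\to\oB S(V[m])$ for $m$ even, and $\Gamma(V[m+1])\to\oB\Lambda(V[m])$ for $m$ odd.
\end{enumerate}

We need two ways of mapping out of a bar construction. The first is the formula of \cite[Proposition~3.7]{ST}. Let $\kk\oplus W[m]$ denote the square-zero extension of $\kk$ by $W[m]$.

\begin{lemma}\label{lm:exp}
Let $m$ be even, and let $W$ be a module such that $j!$ acts bijectively on $\Lambda^jW$ for all $j$. Every morphism $a\colon A\to\kk\oplus W[m]$ in $\Alg_\kk$ induces a morphism in $\Alg_\kk$
\[
e(a)\colon\oB A\to\Lambda(W[m+1]),\qquad [x_1|\cdots|x_j]\mapsto\tfrac1{j!}\,a(x_1)\wedge\cdots\wedge a(x_j).
\]
\end{lemma}
\begin{proof}
We may assume that $a$ is the identity, and then $\oB A$ has zero differential. Each of the $\binom{i+j}{i}$ signed terms in a shuffle product of words of lengths $i$ and $j$ has the same image in $\Lambda^{i+j}W$. Since $\binom{i+j}{i}/(i+j)!=1/(i!\,j!)$, the map is multiplicative.
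\end{proof}

Secondly, let $H$ be in $\Hopf_\kk$, and let $f_i\colon H\to T_i$ be a sequence of morphisms in $\Alg_\kk$. Assume that in any bounded range of degrees, all but finitely many $T_i$ reduce to $\kk$. The iterated coproduct followed by the $f_i$ is then a morphism $H\to\bigotimes_iT_i$ in $\Alg_\kk$, which we call the \emph{convolution} of the $f_i$. Infinite tensor products always mean filtered colimits of finite ones, taken along the units.

\section{Formality results for diagrams of EML spaces}

\begin{definition}
An abelian group $G$ is \emph{$\kk$-small} if, for every prime $p$ which is not invertible in $\kk$, the group $G$ has no $p$-torsion and $\dim_{\F_p}G/pG<p$.
\end{definition}

For example, $\Z^d$ is $\kk$-small exactly when $d!$ is invertible in $\kk$. The group $\Z[1/d!]^d$ is $\kk$-small for every $\kk$, and every group is $\kk$-small if $\kk$ is a $\Q$-algebra. Most of this section is devoted to the following theorem.

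\begin{theorem}\label{thm:formal}
Let $D$ be a diagram of EML spaces of height $n\ge1$ such that all the groups $\pi_nD(c)$ are $\kk$-small.
\begin{enumerate}
\item If $n\le2$, or if $\kk$ satisfies \eqref{eq:R}, then $D$ is formal in $\Alg_\kk$.
\item If $n=2$, or if $\kk$ is a $\Q$-algebra, then $D$ is formal in $\Hopf_\kk$.
\end{enumerate}
\end{theorem}

\subsection{Heights one and two}
Let $G$ be $\kk$-small, and let $L$ be its quotient by the torsion subgroup. The orders of torsion elements are invertible in $\kk$. Hence $L$ is $\kk$-small and $\oB\kk[G]\to\oB\kk[L]$ is a quasi-isomorphism. By (B1), we may restrict to torsion-free $\kk$-small groups $L$. We put $V=L\otimes\kk$, a flat module.

Note that $j!$ acts bijectively on $\Lambda^jV$. Indeed, let $p\le j$ be a prime which is not invertible in $\kk$. The group $\Lambda^jL$ is torsion-free and $(\Lambda^jL)/p=\Lambda^j(L/pL)=0$, so $p$ acts bijectively on it.

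Lemma~\ref{lm:exp} therefore applies to the morphism $\kk[L]\to\kk\oplus V[0]$ which sends $g\in L$ to $(1,g\otimes1)$. It gives a natural morphism
\begin{equation}\label{eq:e}
\oB\kk[L]\to\Lambda(V[1]).
\end{equation}
This is an isomorphism on $H_1$. Since $H_*(L;\kk)$ is the exterior algebra on $H_1$ \cite[V.6.4]{Br}, it is a quasi-isomorphism. By (B1) and (B3) we get quasi-isomorphisms of Hopf algebras
\[
\oB^2\kk[L]\to\oB\Lambda(V[1])\leftarrow\Gamma(V[2]).
\]
This is the argument of \cite{ST}. It proves part (1) of theorem~\ref{thm:formal} for $n\le2$, and part (2) for $n=2$.

The map \eqref{eq:e} does not preserve coproducts. To treat Hopf formality in height one we use instead the classical completion of the rational group algebra.

\begin{proposition}\label{prop:hopf}
If $\kk$ is a $\Q$-algebra and $n\ge1$, then $G\mapsto\oB^n\kk[G]$ is formal in $\Hopf_\kk$ on the category of all abelian groups.
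\end{proposition}
\begin{proof}
By extension of scalars we may take $\kk=\Q$. Let $V=G\otimes\Q$. Let $\widehat S(V)$ be the union of the power series rings $\prod_jS^jW$ over the finite-dimensional subspaces $W\subset V$, placed in degree $0$. There are natural morphisms of augmented algebras
\[
\Q[G]\xrightarrow{\ g\mapsto\exp(g\otimes1)\ }\widehat S(V)\longleftarrow S(V[0]).
\]
If $G$ is finitely generated, each of them is the completion of a noetherian ring at its augmentation ideal. By flat base change, each induces an isomorphism on $\Tor_*(\Q,\Q)$, that is, on the homology of $\oB$. The same holds for arbitrary $G$, by passing to the colimit over finitely generated subgroups. We obtain natural quasi-isomorphisms of Hopf algebras
\[
\oB\Q[G]\to\oB\widehat S(V)\leftarrow\oB S(V[0])\leftarrow\Lambda(V[1]).
\]
The cases $n\ge2$ follow from (B1) and (B3), because $\Gamma\cong S$ over $\Q$.
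\end{proof}

It remains to prove part (1) of theorem~\ref{thm:formal} for $n\ge3$, under \eqref{eq:R}.

\subsection{The bar construction of a divided power algebra}\label{subsec:key}
Condition \eqref{eq:R} says that $\kk=\kk/p\times\kk[1/p]$ for every prime $p$. We first shrink the ring.

\begin{lemma}\label{lm:ring}
If $\kk$ satisfies \eqref{eq:R}, then it has a subring $\kk_0$ satisfying \eqref{eq:R} whose localizations at prime ideals are prime fields. A prime is invertible in $\kk_0$ if and only if it is invertible in $\kk$.
\end{lemma}
\begin{proof}
Let $p^*=(0,1/p)\in\kk/p\times\kk[1/p]$, and let $\kk_0$ be generated by all the $p^*$. Then $p=p^2p^*$, and $p^*=1/p$ when $p$ is invertible in $\kk$. In a localization of $\kk_0$ at a prime ideal, the idempotent $pp^*$ becomes $0$ or $1$. So there either $p=p^*=0$ or $p^*=1/p$. The image of $\kk_0$ in this localization is thus a prime field, and it equals the localization.
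\end{proof}

All $\kk_0$-modules are flat, so formality over $\kk_0$ implies formality over $\kk$. \emph{In this subsection and the next, we assume that $\kk$ satisfies \eqref{eq:R} and that its localizations at prime ideals are prime fields.} In particular, every module is flat.

Let $L$ be torsion-free and $\kk$-small, and let $V=L\otimes\kk$. The letter $q$ denotes $1$ or a prime power. We put $V_1=V$, and $V_q=V/pV$ if $q>1$ is a power of the prime $p$.

\begin{proposition}\label{prop:key}
Let $m\ge2$ be even. A zig-zag of quasi-isomorphisms in $\Alg_\kk$, natural in $L$, joins $\oB\Gamma(V[m])$ to
\begin{equation}\label{eq:cartan}
\bigotimes_{q\ge1}\Lambda(V_q[mq+1])\otimes\bigotimes_{q>1}\Gamma(V_q[mq+2]).
\end{equation}
\end{proposition}

Write $A=\Gamma(V[m])$, and give $\Gamma^w(V)$ \emph{weight} $w$. The module $V_q$ is given weight $q$. All the constructions below are natural in $L$ and preserve weights.

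For $q=p^r>1$, let $v_q\colon\Gamma^q_\Z(L)\to L/pL$ be the Verschiebung, $\gamma_q(x)\mapsto x$. For $L$ of finite type, it is reduction modulo $p$ followed by the transpose of the $q$-th power map $(L/pL)^*\to S^q((L/pL)^*)$. In general it is defined by passing to the colimit. It kills products of elements of positive weight, because $q$-th powers of linear forms are primitive. So it induces a morphism
\[
a_q\colon A\to\kk\oplus V_q[mq].
\]
We let $a_1$ be the projection onto weights $0$ and $1$. The morphisms $e(a_q)$ of lemma~\ref{lm:exp} will detect the exterior factors of \eqref{eq:cartan}.

To detect the other factors, fix $q=p^r>1$. Let $P$ be the complex $L\xrightarrow{p}L$ in degrees $mq+1$ and $mq$, of weight $q$. Form the fibre product of differential graded rings
\[
\Gamma'=\Gamma_\Z(L[m])\times_{\Z\oplus(L/pL)[mq]}(\Z\oplus P),
\]
where the first map is given by $v_q$ and $\Z\oplus P$ is a square-zero extension. Thus $\Gamma'$ agrees with $\Gamma_\Z(L[m])$ in weights other than $q$. In weight $q$ it is the complex
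\begin{equation}\label{eq:weightq}
L\longrightarrow\{(z,l)\in\Gamma^q_\Z(L)\times L : v_q(z)=l\bmod p\},\qquad l\mapsto(0,pl).
\end{equation}
The projection $\Gamma'\to\Gamma_\Z(L[m])$ is a surjective quasi-isomorphism of torsion-free complexes. Putting $A'_q=\Gamma'\otimes\kk$, we get a surjective quasi-isomorphism $\pi\colon A'_q\to A$.

The odd-degree part of $A'_q$ is a copy of $V$ in degree $mq+1$. It contains no nonzero boundaries and annihilates the augmentation ideal. Projecting onto it and reducing modulo $p$ therefore defines a morphism in $\Alg_\kk$
\[
\delta\colon A'_q\to\kk\oplus V_q[mq+1].
\]
The next lemma replaces this square-zero target by an exterior algebra.

\begin{lemma}\label{lm:lift}
There are natural morphisms $A\leftarrow A_q\xrightarrow{\theta_q}\Lambda(V_q[mq+1])$ in $\Alg_\kk$ such that $A_q\to A$ is a surjective quasi-isomorphism which is bijective in degrees less than $mq$. If $\kk=\F_p$ and $L=\Z$, then $\theta_q=\delta\psi$ for a quasi-isomorphism $\psi\colon A_q\to A'_q$.
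\end{lemma}
\begin{proof}
We work separately over the two factors of $\kk=\kk/p\times\kk[1/p]$. Over $\kk[1/p]$ we have $V_q=0$, and we take $A_q=A$. So assume that $\kk$ is a nonzero $\F_p$-algebra, and let $N=p-1$. Then $N!$ is invertible, and $\Lambda^jV_q=0$ for $j>N$ because $L$ is $\kk$-small.

For an algebra $R$, let $R^{(N)}$ be the subalgebra of $\Sigma_N$-invariants of $R^{\otimes N}$, the action being with Koszul signs. This functor preserves surjections and quasi-isomorphisms. The Hopf algebra $A$ is cocommutative, so its iterated coproduct is a morphism of algebras $A\to A^{(N)}$. We set
\[
A_q=A\times_{A^{(N)}}(A'_q)^{(N)}.
\]
The projection $A_q\to A$ is a pullback of $\pi^{(N)}$, so it has the stated properties.

Let $E=\kk\oplus V_q[mq+1]$. Since $mq+1$ is odd, there is a morphism of algebras
\[
\iota\colon\Lambda(V_q[mq+1])\to E^{(N)},\qquad v\mapsto\sum_{i=1}^N1^{\otimes(i-1)}\otimes v\otimes1^{\otimes(N-i)}.
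\]
Identify invariants with coinvariants by the projection. Then $E^{(N)}=\bigoplus_{j\le N}\Lambda^jV_q$, and $\iota$ is multiplication by $N!/(N-j)!$ on $\Lambda^jV_q$. Hence $\iota$ is an isomorphism. We define $\theta_q$ as the composite of the projection $A_q\to(A'_q)^{(N)}$ with $\iota^{-1}\delta^{(N)}$.

Finally, let $\rho\colon R^{(N)}\to R$ be the natural morphism which applies the augmentation to all tensor factors but the first. Let $\psi$ be the composite of $A_q\to(A'_q)^{(N)}$ with $\rho$. Then $\pi\psi$ is the projection $A_q\to A$, so $\psi$ is a quasi-isomorphism. If $\kk=\F_p$ and $L=\Z$, then $\Lambda(V_q[mq+1])=E$ and $\rho\iota$ is the identity. This gives $\theta_q=\rho\delta^{(N)}=\delta\psi$ on $A_q$.
\end{proof}

Let $\widetilde A$ be the fibre product over $A$ of all the $A_q$, $q>1$. In each degree this is a finite fibre product. The map $\widetilde A\to A$ is surjective with acyclic kernel, so it is a quasi-isomorphism. We regard $a_q$ and $\theta_q$ as morphisms defined on $\widetilde A$. The convolution of all the $e(a_q)$ and $\oB\theta_q$, in increasing order of $q$, is a natural morphism of algebras
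\[
\Phi\colon\oB\widetilde A\longrightarrow\bigotimes_{q\ge1}\Lambda(V_q[mq+1])\otimes\bigotimes_{q>1}\oB\Lambda(V_q[mq+1]).
\]
By (B1), the source is quasi-isomorphic to $\oB A$. By (B3), the target receives a quasi-isomorphism from \eqref{eq:cartan}. Proposition~\ref{prop:key} therefore follows from the next lemma.

\begin{lemma}\label{lm:qis}
The morphism $\Phi$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In each degree the construction involves only tensor products and finite limits. It commutes with localization of $\kk$, so we may assume that $\kk$ is a prime field.

If $\kk=\Q$, then $V_q=0$ for $q>1$, and $\widetilde A=A=S(V[m])$. By (B3), the homology of the source is the exterior algebra on its part of degree $m+1$. The map $\Phi=e(a_1)$ is bijective on homology in that degree, so we are done.

Let $\kk=\F_p$. Only the powers $q$ of $p$ contribute. Choose a homomorphism $\Z^h\to L$ which is bijective modulo $p$; here $h<p$. It induces isomorphisms on $A$ and on the target of $\Phi$, so we may assume that $L=\Z^h$. By (B2), the homology of each side is then the tensor product of the homologies attached to the $h$ coordinate lines, the isomorphism being given by multiplication. Since $\Phi$ is natural and multiplicative, we may assume that $L=\Z$. Let $x$ be a generator.

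We have $A=\bigotimes_{r\ge0}\F_p[x_r]/(x_r^p)$ with $x_r=\gamma_{p^r}(x)$. The cohomology algebra of the dual of $\oB\widetilde A$ is $\Ext_A(\F_p,\F_p)$, where a class in $\Ext^s$ of weight $w$ has degree $mw+s$. By the periodic resolution for a truncated polynomial algebra and the K\"unneth formula, it has a basis consisting of the monomials
\begin{equation}\label{eq:basis}
\prod_{r\ge0}u_r^{\epsilon_r}t_r^{j_r},\qquad\epsilon_r\in\{0,1\},\ j_r\ge0.
\end{equation}
Here $u_r\in\Ext^1$ has weight $p^r$, and $t_r\in\Ext^2$ has weight $p^{r+1}$.

The target of $\Phi$ has zero differential. Let $\xi_q$ be the pullback by $e(a_q)$ of the linear form dual to the generator of $\Lambda(V_q[mq+1])$. For $q>1$, let $\eta_q$ be the pullback by $\oB\theta_q$ of the linear form dual to the one-letter word on that generator. Since $\oB\theta_q$ preserves coproducts, the form dual to the $j$-letter word pulls back to $\pm\eta_q^j$. By the definition of convolution, the transpose of $\Phi$ thus sends the monomial basis, up to signs and order, to the products
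\[
\prod_{r\ge0}\xi_{p^r}^{\epsilon_r}\,\eta_{p^{r+1}}^{j_r},\qquad\epsilon_r\in\{0,1\},\ j_r\ge0.
\]
In view of \eqref{eq:basis}, it suffices to show that for $q=p^r$ the classes $\xi_q$ and $\eta_q$ are nonzero multiples of $u_r$ and $t_{r-1}$ respectively.

These classes have weight $q$, and they lie in $\Ext^1$ and $\Ext^2$ respectively. A sum of two distinct powers of $p$ is not a power of $p$. So in weight $q$ these groups are spanned by $u_r$ and by $t_{r-1}$, and we only need to prove that the classes are nonzero. The class $\xi_q$ takes the value $1$ on the cycle $[\gamma_q(x)]$ of $\oB A$.

By lemma~\ref{lm:lift}, we may compute $\eta_q$ in $\oB A'_q$. There it is the cocycle which is given by $\delta$ on one-letter words and vanishes on the other words. Let $z=\gamma_{q/p}(x)$. In $\Gamma_\Z(L)$ we have $z^p=p\lambda\gamma_q(x)$, where $\lambda$ is an integer prime to $p$, because $q!/((q/p)!)^p$ has $p$-adic valuation one. Let $\tilde x$ be the copy of $x$ in degree $mq+1$ of \eqref{eq:weightq}. In $\Gamma'$ we have
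\[
z\cdot z^{p-1}=(p\lambda\gamma_q(x),0)=p\lambda\,(\gamma_q(x),x)-\lambda\,d\tilde x.
\]
So for a suitable sign, $[z|z^{p-1}]\pm\lambda[\tilde x]$ is a cycle of $\oB A'_q$. The value of $\eta_q$ on it is $\pm\lambda\ne0$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:formal} in higher heights}\label{subsec:induction}
Call a functor of $L$ \emph{elementary} if it is a possibly infinite tensor product of algebras of the form $\Lambda((L\otimes\varepsilon\kk)[m])$ with $m$ odd, or $\Gamma((L\otimes\varepsilon\kk)[m])$ with $m>0$ even. Here $\varepsilon$ is an idempotent of $\kk$ which may depend on the factor. Such a functor has zero differential. By \eqref{eq:e} and (B1), it is enough to show that $\oB T$ is naturally quasi-isomorphic in $\Alg_\kk$ to an elementary functor whenever $T$ is elementary.

For a single exterior factor this is (B3). For a single divided power factor, we work over the two factors of $\kk=\varepsilon\kk\times(1-\varepsilon)\kk$. Over the second there is nothing to prove, and over the first we apply proposition~\ref{prop:key}. The result is elementary, because each $\varepsilon\kk/p$ is a direct factor of $\kk$.

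After inserting identities, all these zig-zags have the shape $\leftarrow\,\rightarrow\,\leftarrow$. Since all modules are flat, their tensor product is again a zig-zag of quasi-isomorphisms. By (B1) and (B2), the tensor product of the bar constructions of the factors of $T$ maps quasi-isomorphically to $\oB T$. This completes the proof of theorem~\ref{thm:formal}.\qed

\subsection{Groups of order $p$}
There is one more case in which formality holds.

\begin{proposition}\label{prop:orderp}
Let $\kk$ be a field of characteristic $p$ and let $n\ge1$. Then $G\mapsto\oB^n\kk[G]$ is formal in $\Alg_\kk$ on the category of finite abelian groups of order not divisible by $p^2$.
\end{proposition}
\begin{proof}
We may take $\kk=\F_p$ and replace $G$ by $W=G/pG$, a vector space of dimension at most one. A weight-graded algebra $X=\bigoplus_{w\ge0}X_w$ defines a functor $W\mapsto\bigoplus_wX_w\otimes W^{\otimes w}$ on such spaces. Let $T=\F_p[x]/(x^p)$, with $x$ of degree $0$ and weight $1$. The functor defined by $T$ is naturally isomorphic to $\F_p[W]$, through the truncated exponential $g\mapsto\sum_{j<p}g^j/j!$. So it suffices to prove that $\oB^nT$ is formal as a weight-graded algebra.

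Let $T'=\F_p[x]\otimes\Lambda(y)$ with $dy=x^p$, where $y$ has degree $1$ and weight $p$. The projection $T'\to T$ is a quasi-isomorphism. There are also projections $a\colon T'\to\F_p\oplus\F_px$ and $\theta\colon T'\to\Lambda(y)$. The convolution of $e(a)$ and $\oB\theta$ is a morphism
\[
\oB T'\to\Lambda(\F_p[1])\otimes\oB\Lambda(y).
\]
It is a quasi-isomorphism by the argument of lemma~\ref{lm:qis}. Indeed, $\Ext_T(\F_p,\F_p)$ has basis $u^\epsilon t^j$ with $u\in\Ext^1$ and $t\in\Ext^2$, and the two pulled-back classes are nonzero on the cycles $[x]$ and $[x|x^{p-1}]\pm[y]$.

By (B3), the target is quasi-isomorphic to the tensor product of an exterior algebra and a divided power algebra, each on one generator. We conclude by the induction of section~\ref{subsec:induction} with $L=\Z$. Each of its steps preserves weights, whatever positive weights the generators are given.
\end{proof}

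\section{Non-formality results}\label{sec:non}

We give four obstructions, and then we deduce theorems~\ref{thmm:lattices} and~\ref{thmm:fields}. Note that a formal complex of functors $C$ is isomorphic to $\bigoplus_jH_j(C)[j]$ in the derived category of functors. After composing with an automorphism, we may assume that this isomorphism induces the identity in homology.

\subsection{Diagonals}
Let $C_p$ be the cyclic group of order $p$. The next result strengthens \cite[Theorem~3]{ST}, where all the finite direct sums of a cyclic group are used.

\begin{proposition}\label{prop:diag}
Let $p$ be a prime which is not invertible in $\kk$, let $G$ be an abelian group with $G\ne pG$, and let $X=K(G,n)$ with $n\ge1$. The diagram consisting of the diagonal $\Delta\colon X\to X^p$ and the cyclic permutations of $X^p$ is not formal in $\Mod_\kk$.
\end{proposition}
\begin{proof}
Let $\F$ be a quotient field of $\kk$ of characteristic $p$. Choose $g\in G$ and $x\in H^n(X;\F_p)=\Hom(G,\F_p)$ with $x(g)\ne0$. The Hurewicz class of $g$ is a morphism $h\colon\kk[n]\to C_*(X;\kk)$. We view it in the derived category of $\kk[C_p]$-modules, with trivial actions.

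Steenrod's external power of $x$ is a class in the Borel cohomology group $H^{np}_{C_p}(X^p;\F_p)$. It gives a morphism $P(x)\colon C_*(X^p;\kk)\to\F[np]$ in the same derived category. The K\"unneth component of $\Delta^*P(x)$ in $H^{n(p-1)}(C_p)\otimes H^n(X)$ is $\omega\otimes x$ with $\omega\ne0$. This is the computation which shows that the zeroth reduced power is the identity \cite[Chapter~VII]{SE}. Hence
\begin{equation}\label{eq:steenrod}
P(x)\circ\Delta\circ h=x(g)\,\omega\ne0\quad\text{in }\Ext^{n(p-1)}_{\kk[C_p]}(\kk,\F).
\end{equation}

Suppose that the diagram is formal. We then have morphisms
\[
s\colon H_n(X;\kk)[n]\to C_*(X;\kk),\qquad s'\colon H_n(X^p;\kk)[n]\to C_*(X^p;\kk)
\]
which induce the identity on $H_n$ and satisfy $\Delta s=s'\Delta_*$ in the derived category of $\kk[C_p]$-modules. The object $X$ has only the identity endomorphism in the diagram, so $s$ comes from the derived category of $\kk$-modules. Hence $h=s\circ H_n(h)$, and $\Delta h=s'\circ\Delta_*\circ H_n(h)$.

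The map $\Delta_*H_n(h)\colon\kk\to H_n(X^p;\kk)=(G\otimes\kk)^p$ sends $1$ to the norm of $(g\otimes1,0,\dots,0)$. It therefore factors through the free module $\kk[C_p]$. So the class \eqref{eq:steenrod} comes from $\Ext^{n(p-1)}_{\kk[C_p]}(\kk[C_p],\F)=0$, a contradiction.
\end{proof}

\subsection{A unipotent automorphism}\label{subsec:unip}
Let $p$ be odd and let $n\ge3$. We recall Cartan's theorem \cite{Ca}. The algebra $H^*(K(\Z,n);\F_p)$ is free graded commutative. Its generators are the fundamental class $\iota_n$ and the classes $\beta^\epsilon P^s\Theta\iota_n$, where $\epsilon\in\{0,1\}$, the monomial $\beta^\epsilon P^s\Theta$ is admissible and does not end with $\beta$, and $2s<\deg\Theta\iota_n$. Thus $\beta\iota_n=0$, and the other generators come in pairs $(y,\beta y)$. There is always a pair in which $y=\Theta_0\iota_n$ has odd degree: take $\Theta_0=P^1$ if $n$ is odd, and $\Theta_0=P^{p+1}\beta P^1$ if $n$ is even.

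\begin{proposition}\label{prop:unip}
Let $n\ge3$, and let $p$ be an odd prime with $p\kk\ne p^2\kk$. The diagram consisting of $X=K(\Z^2,n)$ and the powers of the automorphism $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is not formal in $\Mod_\kk$.
\end{proposition}
\begin{proof}
The ideal $p\kk+\ann_\kk(p)$ is proper, since otherwise $p\in p^2\kk$. Let $\mathfrak m$ be a maximal ideal containing it, and put $\F=\kk/\mathfrak m$. We extend the mod $p$ Bockstein and the Steenrod operations $\F$-linearly. Let $J$ be the image of the natural map
\begin{equation}\label{eq:J}
H_*(X;\kk)\otimes_\kk\F\to H_*(X;\F).
\end{equation}

We claim that $\im\beta\subset J\subset\ker\beta$. The first inclusion holds because Bocksteins are reductions of integral classes. For the second, note that $C_*(X;\Z)$ is homotopy equivalent to a direct sum of shifts of $\Z$ and of complexes $\Z\xrightarrow{a}\Z$ with $a$ a prime power. The Bockstein is nonzero only on the upper generators of the summands with $a=p$. Over $\kk$, the cycles in the upper degree of such a summand form the ideal $\ann_\kk(p)$, which maps to zero in $\F$. This proves the claim.

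Suppose that the diagram is formal. Applying $-\otimes^{\mathbb L}_\kk\F$ to the decomposition of $C_*(X;\kk)$ shows that \eqref{eq:J} is a split injection of $\F[u]$-modules. The annihilator $I$ of $J$ is then an $\F[u]$-direct summand of $H^*(X;\F)$. It satisfies $\im\beta\subset I\subset\ker\beta$ for the cohomology Bockstein.

Let $W=H^n(X;\F)$. By Cartan's theorem and the K\"unneth formula, the subalgebra $\Lambda(\Theta_0W)\otimes S(\beta\Theta_0W)$ is a retract of $H^*(X;\F)$, compatibly with $\beta$ and $u$. With the differential $\beta$, it is the Koszul complex of $W$. Its part of polynomial degree $p$ is the exact sequence
\[
0\to\Lambda^2W\otimes S^{p-2}W\to W\otimes S^{p-1}W\to S^pW\to0.
\]
Let $M$ be the middle term, and let $Z\subset M$ be the image of the left term. Consider the composite of the inclusion $M\subset H^*(X;\F)$, an equivariant projection onto $I$, and the projection back to $M$. It takes values in $Z$, because $I\subset\ker\beta$. It is the identity on $Z$, because $Z\subset\im\beta\subset I$. So $Z$ is an $\F[u]$-direct summand of $M$.

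Now $u$ has order $p$ on $W$, and it acts on $S^{p-1}W$ as one Jordan block of size $p$. Hence $M$ is a free $\F[C_p]$-module, and all its summands have dimension divisible by $p$. This contradicts $\dim Z=p-1$.
\end{proof}

\subsection{Coproducts}

\begin{proposition}\label{prop:coalg}
Let $p$ be a prime which is not invertible in $\kk$.
\begin{enumerate}
\item The map $K(\Z,1)\to K(\Z,1)$ induced by multiplication by $p$ is not formal in $\Hopf_\kk$.
\item If $p$ is odd and $n\ge3$, the space $K(\Z,n)$ is not formal in $\Hopf_\kk$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume formality, and let $\F$ be a quotient field of $\kk$ of characteristic $p$. By flatness we may tensor the zig-zag with $\F$. Dualizing, we get a natural zig-zag of quasi-isomorphisms of augmented associative algebras between cochains and cohomology over $\F$.

(1) Let $R$ be the algebra of normalized $\F$-valued cochains of the group $\Z$. Multiplication by $p$ acts by zero on $H^1(R)$. The bar construction preserves quasi-isomorphisms of augmented associative algebras over a field. So formality implies that multiplication by $p$ acts by zero on the reduced cohomology of $\oB R$.

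Let $c_j\in R^1$ be the cochain $a\mapsto\binom aj$, for $j\ge1$. Vandermonde's identity gives $dc_j=\pm\sum_{0<i<j}c_ic_{j-i}$, with a sign independent of $j$. Hence, for a suitable $\epsilon=\pm1$, the element
\[
z=\sum_{r\ge1}\ \sum_{j_1+\dots+j_r=p}\epsilon^r[c_{j_1}|\cdots|c_{j_r}]
\]
is a cocycle of degree $0$ in $\oB R$. Since $R^0=\F$, there are no nonzero coboundaries in that degree. The image of $z$ under multiplication by $p$ has one-letter component $a\mapsto\pm\binom{pa}{p}$, which is nonzero at $a=1$. This is a contradiction.

(2) Let $X=K(\Z,n)$. For a simply connected space of finite type, $\Ext_{C^*(X;\F)}(\F,\F)$ is isomorphic to the Pontryagin algebra $H_*(\Omega X;\F)$; see \cite{Ad} and \cite{DGI}. Formality thus gives an isomorphism of algebras
\[
\Ext_{H^*(X;\F)}(\F,\F)\cong H_*(K(\Z,n-1);\F).
\]
By section~\ref{subsec:unip}, $H^*(X;\F)$ retracts onto an exterior algebra on one generator of odd degree greater than one. So the left side contains a polynomial algebra on a class of positive degree. By section~\ref{subsec:induction}, the right side is a tensor product of exterior and divided power algebras. There all $p$-th powers of classes of positive degree vanish, a contradiction.
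\end{proof}

\subsection{Groups with torsion}

\begin{proposition}\label{prop:torsion}
Let $\kk$ be a field of characteristic $p$ and let $n\ge1$. Let $\Aa$ be a full subcategory of abelian groups which contains either (a) $\Z/p^r$ with $r\ge2$, or (b) $\Z$ and $\Z/p$, or (c) $\Z/p$ and $(\Z/p)^2$ with $p$ odd. Then $K(-,n)$ is not formal on $\Aa$ in $\Mod_\kk$.
\end{proposition}
\begin{proof}
We use a secondary operation. Write $\langle f\rangle$ for a homomorphism $f$ viewed as a basis element of the $\kk$-linearization of $\Aa$. Let $x\colon G_0\to G_1$ and $y\colon G_1\to G_2$ be morphisms of this linearization with $yx=0$. Let $M$ be a complex of functors, and let $c\in M_n(G_0)$ be a cycle with $xc=-db$ for some $b$. Then $yb$ is a cycle, and its class in
\[
H_{n+1}(M(G_2))\,/\,yH_{n+1}(M(G_1))
\]
depends only on the homology class of $c$. This operation is invariant under natural quasi-isomorphisms, and it vanishes if $M$ has zero differential. We show that it is nonzero for $M=\oB^n\kk[-]$.

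In $\oB\kk[G]$ we label letters by group elements, so that $[0]=0$ and $d[g|h]=[g]+[h]-[g+h]$. Take $c=[1]$ and the following data.
\begin{enumerate}
\item[(a)] $G_0=G_1=G_2=\Z/p^r$, $x=\langle p\rangle$, $y=\langle p^{r-1}\rangle-\langle0\rangle$, and $b=\sum_{j=0}^{p-1}[j|1]$.
\item[(b)] $G_0=G_1=\Z$, $G_2=\Z/p$, $x=\langle p\rangle$, $y=\langle f\rangle-\langle0\rangle$ with $f$ the projection, and $b=\sum_{j=0}^{p-1}[j|1]$.
\item[(c)] $G_0=G_2=\Z/p$, $G_1=(\Z/p)^2$, $x=\langle i_1+i_2\rangle-\langle i_1\rangle-\langle i_2\rangle$ with $i_1,i_2$ the two inclusions, $y=\sum_{j=0}^{p-1}\langle f_j\rangle$ with $f_j(s,t)=js+t$, and $b=[(1,0)|(0,1)]$.
\end{enumerate}
In cases (a) and (b) we have $yx=\langle0\rangle-\langle0\rangle=0$. In case (c) we have $yx=\sum_j(\langle j+1\rangle-\langle j\rangle-\langle1\rangle)=0$. In each case $xc=-db$ and $yb=\sum_{j=0}^{p-1}[jg|g]$ for an element $g\in G_2$ of order $p$. We transport $c$ and $b$ to $\oB^n$ by iterating the suspension $z\mapsto[z]$, which is natural and commutes with $d$ up to sign.

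Let ${}_pG$ be the subgroup of elements killed by $p$. The universal coefficient theorem gives a natural map $\kappa\colon H_{n+1}(\oB^n\kk[G])\to{}_pG\otimes\kk$. The integral chain $\sum_j[jg|g]$ has boundary $p[g]$, so $\kappa(yb)=\pm g\otimes1\ne0$. On the other hand, $y$ induces the zero map ${}_pG_1\otimes\kk\to{}_pG_2\otimes\kk$. In case (a) this holds because $r\ge2$, in case (b) because ${}_p\Z=0$, and in case (c) because $\sum_jf_j=0$ for odd $p$. Hence $\kappa$ kills $yH_{n+1}(M(G_1))$, and the operation is nonzero.
\end{proof}

\subsection{Proof of theorems~\ref{thmm:lattices} and~\ref{thmm:fields}}

\begin{proof}[Proof of theorem~\ref{thmm:lattices}]
Theorem~\ref{thm:formal}(1) shows that (c) implies (b), and (b) clearly implies (a). Assume (a). Proposition~\ref{prop:diag} with $G=\Z$ shows that every prime $p\le d$ is invertible. In particular $2$ is invertible, so $2\kk=4\kk$. If $n\ge3$, proposition~\ref{prop:unip} gives $p\kk=p^2\kk$ for all odd $p$. This proves (c).

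The conditions stated for Hopf formality are sufficient by theorem~\ref{thm:formal}(2). Conversely, Hopf formality implies (a), so every prime $p\le d$ is invertible. If $\kk$ is not a $\Q$-algebra, some odd prime is therefore not invertible. Proposition~\ref{prop:coalg} then excludes $n=1$ and $n\ge3$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmm:fields}]
Formality in $\Alg_\kk$ follows from theorem~\ref{thm:formal} in case (i), and from proposition~\ref{prop:orderp} in case (ii). Conversely, assume formality in $\Mod_\kk$. Complexes of functors and their quasi-isomorphisms extend to the idempotent completion of $\Aa$. So we may assume that $\Aa$ is closed under direct summands.

Suppose first that no group in $\Aa$ has $p$-torsion. By proposition~\ref{prop:diag}, $\Z^p$ is not in $\Aa$, and (i) holds. Otherwise, $\Aa$ contains a nonzero cyclic $p$-group. By proposition~\ref{prop:torsion}(a), every such group in $\Aa$ has order $p$. By proposition~\ref{prop:torsion}(b), $\Z$ is not in $\Aa$. Finally, $(\Z/p)^2$ is not in $\Aa$, by proposition~\ref{prop:torsion}(c) if $p$ is odd and by proposition~\ref{prop:diag} if $p=2$. Hence (ii) holds.
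\end{proof}

\begin{remark}\label{rk:rankone}
The hypothesis $d\ge2$ cannot be dropped from theorem~\ref{thmm:lattices}. For lattices $L$ of rank at most one, \eqref{eq:e} shows that $\oB^n\Z[L]$ is naturally quasi-isomorphic to $\bigoplus_wX_w\otimes L^{\otimes w}$, where $X_w$ is the part of weight $w$ of $\oB^{n-1}\Lambda(\Z[1])$. Every complex of free abelian groups is formal. So this diagram is formal in $\Mod_\Z$ for all $n$, although $\Z$ does not satisfy \eqref{eq:R}.
\end{remark}

\section{Applications}\label{sec:app}

By \cite[Proposition~5.5]{ST}, if a diagram $D$ is formal in $\Mod_\kk$, then \eqref{eq:ss} collapses at the second page and $C_*(\hoc D;\kk)$ is quasi-isomorphic to the total complex of the first page. Over a field, the cohomology spectral sequence collapses as well \cite[Remark~5.6]{ST}. Combining this with theorem~\ref{thm:formal} gives the following result.

\begin{theorem}\label{thm:collapse}
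Let $D$ be a diagram of shape $\Cc$ of EML spaces of height $n$, with $\kk$-small homotopy groups. Assume that $n\le2$ or that $\kk$ satisfies \eqref{eq:R}. Then \eqref{eq:ss} collapses at the second page, and
\[
H_j(\hoc D;\kk)\cong\bigoplus_{s+t=j}H_s(\Cc;H_t(D;\kk)).
\]
If $\kk$ is a field, the cohomology spectral sequence also collapses at the second page.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{thmm:collapse}]
The collapse statements are cases of theorem~\ref{thm:collapse}. It remains to find, for a prime $p$ which is not invertible in $\kk$, a diagram of tori of dimension at most $p$ for which \eqref{eq:ss} does not collapse.

Let $\Cc$ be the product of the group $C_p$ with the category $\bullet\leftarrow\bullet\to\bullet$. Let $D$ be the diagram
\[
*\longleftarrow S^1\xrightarrow{\ \Delta\ }(S^1)^p,
\]
with $C_p$ permuting the factors of $(S^1)^p$. Then $\hoc D$ is the Borel construction of the mapping cone $Y$ of $\Delta$. The fixed set of $Y$ is the cone on $S^1$, which is contractible. The action is free on its complement, and $\dim Y=p$. Hence $H_j(\hoc D,BC_p;\kk)=0$ for $j>p$.

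The base points split off the row $t=0$ of \eqref{eq:ss}, and the remaining rows converge to this relative homology. But for even $s\ge2$ we have
\[
E^2_{s,1}=H_s(C_p;\kk[C_p]/\kk)\cong H_{s-1}(C_p;\kk)\cong\kk/p\ne0,
\]
where $\kk$ is embedded in $\kk[C_p]$ by the norm. So the spectral sequence has a nonzero differential on or after the second page.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. \textbf{42} (1956), 409--412.

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Ca} H.~Cartan, \emph{Alg\`ebres d'Eilenberg-MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954/55).

\bibitem{CV} L.~S. Charlap and A.~T. Vasquez, \emph{Characteristic classes for modules over groups I}, Trans. Amer. Math. Soc. \textbf{137} (1969), 533--549.

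\bibitem{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem{DGI} W.~G. Dwyer, J.~P.~C. Greenlees and S.~Iyengar, \emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006), 357--402.

\bibitem{GM} V.~K.~A.~M. Gugenheim and J.~P. May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. \textbf{142} (1974).

\bibitem{Kr} D.~Kraines, \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem{Mi} R.~Mikhailov, \emph{On the splitting of polynomial functors}, arXiv:1202.0586.

\bibitem{Pe} A.~Petrov, \emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator}, arXiv:2302.11389.

\bibitem{Po} S.~S. Podkorytov, \emph{Steenrod operations and the diagonal morphism}, arXiv:1307.1324.

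\bibitem{ST} G.~Solomadin and A.~Touz\'e, \emph{On formality of diagrams of Eilenberg-MacLane spaces}, arXiv:2604.22435.

\bibitem{SE} N.~E. Steenrod and D.~B.~A. Epstein, \emph{Cohomology operations}, Annals of Mathematics Studies 50, Princeton University Press, 1962.

\bibitem{Tot} B.~Totaro, \emph{Cohomology of semidirect product groups}, J. Algebra \textbf{182} (1996), 469--475.

\bibitem{Tou} A.~Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, arXiv:1012.2724.

\bibitem{Za} A.~Zakharov, \emph{On equivalences of derived exponential functors}, arXiv:2607.07536.

\end{thebibliography}

\end{document}
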